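\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}

\begin{document}

\title[Optimal interaction range for the focusing $\Phi^6_1$ measure]{The optimal interaction range in the derivation of the focusing $\Phi^6_1$ measure from many-body quantum Gibbs states}
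\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the range $\eps$ of an attractive three-body interaction may shrink with the temperature $\tau$ if the Gibbs states of a one-dimensional Bose gas are to converge to the focusing $\Phi^6_1$ measure. At the critical mass, the relative partition function and all reduced density matrices converge when $\eps\ge A\tau^{-5/4}$, while quantum fluctuations can make the relative partition function diverge when $\eps\le a\tau^{-5/4}$. Below the critical mass, convergence holds when $\log(1/\eps)=o(\tau^2)$ and fails when $\log(1/\eps)\ge A'\tau^2$. The ranges previously obtained by L\"u, Nam, and Zhu were $\eps\gtrsim(\log\tau)^{-1/2}$ and $\eps\ge\tau^{-1/96}$, respectively. Both of our ranges reach the dilute regime $\eps\ll\tau^{-1}$, and sharp particle-number cutoffs are allowed. The main tools are a many-body Gagliardo--Nirenberg inequality with the sharp constant and a Neumann bracketing adapted to the particle configuration.
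\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gibbs measures of nonlinear Schr\"odinger equations originate in constructive field theory. Since Bourgain's work \cite{Bou94} they have also served as invariant measures for the flow. This paper concerns the mass-critical focusing case on the circle, given formally by
\[
d\mu(u)\propto\exp\Big(-\frac12\int_\T(|u'|^2+|u|^2)+\frac16\int_\T|u|^6\Big)\one(\|u\|_2^2\le m)\,du .
\]
Lebowitz, Rose, and Speer \cite{LRS88} showed that $\mu$ cannot be normalized if $m$ exceeds the mass $m_c=\sqrt3\,\pi/2$ of the quintic soliton. Oh, Sosoe, and Tolomeo \cite{OST22} proved that it can be normalized for every $m\le m_c$, including the endpoint.

The quantum counterpart is a Bose gas at temperature $\tau$, with at most $m\tau$ particles and Hamiltonian
\begin{equation}\label{HN}
H_N=\frac12\sum_{i=1}^N(-\Delta_i+1)-\frac1{6\tau^2}\sum_{i,j,k\text{ distinct}}w^\eps(x_i-x_j)\,w^\eps(x_i-x_k).
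\end{equation}
Here $w^\eps=\eps^{-1}w(\cdot/\eps)$ approximates a Dirac mass. L\"u, Nam, and Zhu \cite{LNZ26} proved that the Gibbs state converges to $\mu$ as $\tau\to\infty$ and $\eps\to0$, provided that $\eps\gtrsim(\log\tau)^{-1/2}$ if $m=m_c$, or $\eps\ge\tau^{-1/96}$ if $m<m_c$. They left open the dilute regime $\eps\ll\tau^{-1}$, in which the range is shorter than the mean distance between particles.

We reach that regime for all $m\le m_c$, and we find the scale at which the approximation breaks down. It is
\[
\eps\asymp\tau^{-5/4}\quad\text{if }m=m_c,\qquad\qquad\log(1/\eps)\asymp\tau^2\quad\text{if }m<m_c .
\]
In particular, the endpoint theorem of \cite{OST22} has no quantum analogue that is uniform over polynomial ranges. At $m=m_c$ the classical energy of a soliton is zero, but the first quantum correction to it is negative.

The study of classical field limits of Bose gases began with Lewin, Nam, and Rougerie \cite{LNR15} and Fr\"ohlich, Knowles, Schlein, and Sohinger \cite{FKSS17}. Rout and Sohinger \cite{RS25} treated the focusing quintic case at small mass. After \cite{LNZ26}, Farhat and Rout \cite{FR26} allowed a sharp cutoff for all $m\le m_c$, along an unquantified sequence $\eps(\tau)\to0$. For the defocusing $\Phi^4_2$ measure, Liang \cite{Lia26} comes arbitrarily close to the dilute exponent by means of upper symbols. We also use the upper symbol of the free state, in Sections~\ref{s:low} and~\ref{s:conv}.

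At zero temperature, Junge and Visconti \cite{JV24} proved stability of subcritical attractive two-dimensional gases with exponentially small ranges. In physics, the role of scales exponential in $N^2$ for one-dimensional three-body attraction was found by Sekino and Nishida \cite{SN18}, and Petrov \cite{Pet24} computed the quantum correction to the two-dimensional critical soliton. On the classical side, the exact tail of $\|u\|_6^6$ under $\mu$ was recently obtained by Zhang, Zhao, and Zong \cite{ZZZ26}. We need a weaker bound that is locally uniform in $m$, and we prove it in Appendix~\ref{s:app}.

\section{Problem formulation and main results}

\subsection{Classical and quantum models}
Let $\T=\mathbb R/\mathbb Z$, with distance $d$, and let $h=\frac12(-\Delta+1)$. Let $\mu_0$ be the centered complex Gaussian measure with covariance $h^{-1}$. For $0<m\le m_c$ put
\[
\cW(u)=\tfrac16\|u\|_6^6,\qquad \mathscr Z=\int e^{\cW}\one(\|u\|_2^2\le m)\,d\mu_0,\qquad d\mu=\mathscr Z^{-1}e^{\cW}\one(\|u\|_2^2\le m)\,d\mu_0 .
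\]
Our $m$ is the parameter $\mathcal K^2$ of \cite{LNZ26}.

\begin{assumption}\label{ass}
The function $w\in L^\infty(\mathbb R)$ is even and nonnegative, has integral one, and is supported in $[-R,R]$, where $R\ge1$. We regard $w^\eps$ as a function on $\T$. The cutoffs $f_\tau:[0,\infty)\to[0,1]$ vanish on $(m,\infty)$ and converge to $1$ uniformly on compact subsets of $[0,m)$.
\end{assumption}

This covers $f_\tau=\one_{[0,m]}$. It also covers the smooth cutoffs $f_\eta$ of \cite{LNZ26}, with $\eta\to0$ at any rate. With $H_N$ acting on $L^2_{\rm sym}(\T^N)$, define
\[
\cZ_\tau=\sum_{N\ge0}f_\tau(N/\tau)\Tr e^{-H_N/\tau},\qquad \Gamma_\tau=\cZ_\tau^{-1}\bigoplus_{N\ge0}f_\tau(N/\tau)\,e^{-H_N/\tau}.
\]
The same objects without interaction and without cutoff are denoted by $\cZ_{\tau,0}$ and $\Gamma_{\tau,0}$. The reduced density matrices of $\Gamma=\bigoplus\Gamma_N$ are $\Gamma^{(k)}=\sum_N\binom Nk\Tr_{k+1\to N}\Gamma_N$.

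Constants $c,C>0$ depend only on $w$, except in Sections~\ref{s:low}, \ref{s:sub}, \ref{s:conv} and Appendix~\ref{s:app}, where they may also depend on the mass. The temperature $\tau$ is always large.

\subsection{Main results}
Assumption~\ref{ass} is in force throughout, and $\eps=\eps(\tau)\to0$ as $\tau\to\infty$.

\begin{theorem}[\bf Convergence up to and at the critical mass]\label{T1}
There is $A=A(w)$ with the following property. If $0<m\le m_c$ and $\eps\ge A\tau^{-5/4}$, then
\begin{equation}\label{conv}
\frac{\cZ_\tau}{\cZ_{\tau,0}}\to\mathscr Z,\qquad \Tr\Big|\frac{k!}{\tau^k}\Gamma_\tau^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\Big|\to0\quad\text{for all }k\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}[\bf Convergence in the mass-subcritical regime]\label{T2}
If $0<m<m_c$ and $\log(1/\eps)=o(\tau^2)$, then \eqref{conv} holds.
\end{theorem}

The next theorem shows that the exponents $5/4$ and $2$ are optimal.

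\begin{theorem}[\bf Blow-up at shorter ranges]\label{T3}
There are $a,A'>0$, depending only on $w$, such that $\cZ_\tau/\cZ_{\tau,0}\to\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] We have $m=m_c$ and $\eps\le a\tau^{-5/4}$, and $\tau\to\infty$ through values for which some integer $N\in[m_c\tau-\frac14,m_c\tau]$ satisfies $f_\tau(N/\tau)\ge e^{-\sqrt\tau}$.
\item[(b)] We have $0<m\le m_c$ and $\log(1/\eps)\ge A'\tau^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the sharp cutoff, (a) applies whenever the fractional part of $m_c\tau$ is at most $1/4$. It also applies, with $m_c\tau-\frac14\in\mathbb N$, to $f_\eta(x)=\phi((m_c-x)/\eta)$ when $\phi(y)=\exp(-y^{-1/4})$ for small $y>0$. Such cutoffs are admissible in \cite{LNZ26}, so Theorem~\ref{T1} is optimal in that class as well. We do not identify the constants at which the two transitions occur.
\end{remark}

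\subsection{Outline of the proof and difficulties}
The exponent $5/4$ can be understood as follows. A cluster of $m_c\tau$ particles and width $\lambda^{-1}$ has energy of order $-\lambda^2+\tau\eps^2\lambda^4$. The first term is the quantum correction, and the second comes from the finite range. The best cluster thus has Boltzmann weight $e^{c(\tau\eps)^{-2}}$, which competes with $\cZ_{\tau,0}\approx e^{c\sqrt\tau}$.

To prove Theorem~\ref{T1} we must therefore bound the energy from below with relative error $O(1/\tau)$, and still keep the entropy of the gas around the cluster. We do this by completing a square with an explicit vector field. The sharp constant comes from Pick's bound on antisymmetric matrices \cite{Pic22}. We then cut the circle into cells chosen from the configuration. On these cells the field is almost constant, and traces can be computed. This excludes concentrated configurations. The remaining ones are handled by the Golden--Thompson inequality and a classical tail bound.

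\subsubsection*{Organization of the paper}
Section~\ref{s:est} contains the many-body estimates. Sections~\ref{s:crit} and~\ref{s:sub} bound the partition function from above in the settings of Theorems~\ref{T1} and~\ref{T2}. Section~\ref{s:end} completes the proofs of all three theorems. Appendix~\ref{s:app} proves the classical tail bound.

\section{Many-body estimates}\label{s:est}

All our operators are real, so we work with real, symmetric, normalized $\Psi\in H^1(\T^N)$, where $1\le N\le m_c\tau$. Write $\av\phi=\int\phi\Psi^2$, and let $s=2\nabla\Psi/\Psi$, with $s=0$ where $\Psi=0$. Then $\av{\partial_l\phi}=-\av{\phi s_l}$. The Euclidean norm on $\mathbb R^N$ is denoted by $|\cdot|$. Put $w_{ij}=w^\eps(x_i-x_j)$ and $b_i=\sum_{j\ne i}w_{ij}$, and define
\[
\sT=\frac{\av{|s|^2}}{8\tau},\qquad \sV=\sV^\eps=\frac1{6\tau^3}\sum_{i\ne l}\av{(b_i-w_{il})w_{il}},\qquad \sH=\sT-\sV,\qquad \sB=\frac{\av{|b|^2}}{\tau^3}.
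\]
Thus $(\Psi,H_N\Psi)/\tau=\sH+N/(2\tau)$. We use the same letters for the associated quadratic forms and operators.

\subsection{A many-body Gagliardo--Nirenberg inequality}
Pick's inequality gives $\|M\|\le\frac12\cot\frac\pi{2N}$ for the matrices in the next lemma. We need a stable version.

\begin{lemma}\label{pick}
Let $M$ be a real antisymmetric $N\times N$ matrix with $|M_{il}|\le\frac12$. Put $\gamma_{il}=1-2|M_{il}|$ and $\gamma_l=\sum_{i=1}^N\gamma_{il}$. Then $\|M\|\le\frac N\pi(1-cN^{-3}|\gamma|^2)$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. For some unit vector $z\in\mathbb C^N$,
\[
\|M\|=2\sum_{i<l}M_{il}\operatorname{Im}\bar z_iz_l\le\sum_{i<l}|\operatorname{Im}\bar z_iz_l|-\Sigma,\qquad \Sigma=\sum_{i<l}\gamma_{il}|\operatorname{Im}\bar z_iz_l| .
\]
After changing signs and relabeling, we may assume on the right that $0\le\arg z_1\le\dots\le\arg z_N<\pi$. The first sum is then $(z,Sz)$, where $S_{il}=\operatorname{sgn}(l-i)/(2\mathrm i)$. The eigenvectors of $S$ are $(e^{\mathrm i\pi(2k+1)l/N})_l$, with eigenvalues $\frac12\cot\frac{\pi(2k+1)}{2N}$. Write $z_l=\alpha e^{\mathrm i\pi l/N}+v_l$, with $v$ orthogonal to the top eigenvector. Then
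\[
\|M\|\le N/\pi-c/N-cN|v|^2-\Sigma .
\]
This suffices if $|v|^2\ge\frac12$. Otherwise $\frac1{2N}\le|\alpha|^2\le\frac1N$, and we use
\[
|\operatorname{Im}\bar z_iz_l|\ge|\alpha|^2\big|\sin\tfrac{\pi(i-l)}N\big|-|\alpha|(|v_i|+|v_l|)-|v_i||v_l| .
\]
Let $\gamma'_l=\gamma_l-1$. Since $0\le\gamma_{il}\le1$, we have $\sum_{i\ne l}\gamma_{il}|\sin\frac{\pi(i-l)}N|\ge c\gamma_l'^2/N$. Hence $\Sigma\ge cN^{-2}|\gamma'|^2-CN|v|^2$. Use this for a small multiple of $\Sigma$, and note that $|\gamma|^2\le2|\gamma'|^2+2N$.
\end{proof}

Assume $\eps\le1/(4R)$. The function
\[
K(x)=\int_0^x(w^\eps(y)-4|y|)\,dy,\qquad |x|\le\tfrac12,
\]
is odd and Lipschitz on $\T$. It satisfies $1-2|K(x)|\ge4x^2$, and $1-2|K(x)|\ge\frac12$ for $|x|\le c\eps$. Set
\[
M_{il}=K(x_i-x_l),\quad \omega=\frac\pi{m_c\tau},\quad F=\omega^2M^Tb,\quad \Omega=\omega^2M^TM,\quad \tilde F=\tfrac12(1+\Omega)F,
\]
\[
G=1-\frac{N}{m_c\tau}+\frac{|\gamma|^2}{N^3},\qquad G_0=\frac1{N^3}\sum_l\Big(\sum_id(x_i,x_l)^2\Big)^2\le\min(G,1).
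\]
Note that $\omega^2=4/(3\tau^2)$. By Lemma~\ref{pick}, $\omega\|M\|\le1-cG$. In particular $|\tilde F|\le(1-cG)|F|$ and $|F|\le\omega|b|$.

\begin{proposition}\label{GN}
We have $G\ge c\eps^2|F|^2/\tau$, and
\begin{align}
\sB&\le C\big(1+\sT+(\tau\eps)^{-2}\big),\label{B}\\
\sH&\ge\frac1{8\tau}\av{|s-\tilde F|^2+cG|F|^2}-\frac C\tau(\sT+\sB)-C\av{G_0}^{1/4}\sB^{1/2}.\label{square}
\end{align}
\end{proposition}

\begin{proof}
Cut $\T$ into equal arcs $I$ of length comparable to $\eps$ and at most $c\eps$, containing $n_I$ particles. Then $|b|^2\le C\eps^{-2}\sum n_I^3\le C\eps^{-2}|\gamma|^2$. This gives the first claim.

Put $k_{il}=4d(x_i,x_l)$ and $\kappa_i=\sum_lk_{il}$, so that $|\kappa|^2\le16N^3G_0^{1/2}$. If $i\ne l$ and $\phi$ is bounded and independent of $x_l$, integration by parts gives
\begin{equation}\label{ibp}
\av{\phi w_{il}}=\av{\phi(M_{il}s_l+k_{il})}.
\end{equation}
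Taking $\phi=b_i-w_{il}$ and summing, we get
\begin{equation}\label{first}
8\tau\sV\le\av{F\cdot s}+\omega^2\av{|b||s|+|b||\kappa|}.
\end{equation}
Thus $\sV\le C\sqrt{\sB(1+\sT)}$. Also, $w_{ij}^2\le C\eps^{-1}w_{ij}$ implies
\begin{equation}\label{shot}
\sB\le6\sV+C\eps^{-1}\tau^{-3}\sum_i\av{b_i}\le6\sV+C(\tau\eps)^{-1}\sqrt\sB .
\end{equation}
Together these prove \eqref{B}.

Next, $|F|^2=\omega^4\,b\cdot y$, where $y=MM^Tb$, that is, $y_i=\sum_{p}\sum_{j\ne q}M_{ip}M_{jp}w_{jq}$. Remove from $y_i$ the terms with $l\in\{p,j,q\}$. For $i\ne l$ the result is independent of $x_l$, and it differs from $y_i$ by at most $e_l=\sum_jb_j+Nb_l$. Use it as $\phi$ in \eqref{ibp} and sum over $i\ne l$:
\[
\av{b\cdot y}\le\av{M^Ty\cdot s+\kappa\cdot y}+\av{|e|(|b|+N|s|+|\kappa|)}.
\]
Since $|e|\le2N|b|$ and $\omega^2|y|\le|b|$, this gives
\begin{equation}\label{second}
\av{|F|^2}\le\av{\Omega F\cdot s}+C\av{\tau^{-3}|b|^2+\tau^{-2}|b||s|+\tau^{-2}|b||\kappa|}.
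\end{equation}
Now \eqref{square} follows from \eqref{first}, \eqref{second}, and the identity
\[
|s|^2-F\cdot s-\Omega F\cdot s+|F|^2=|s-\tilde F|^2+|F|^2-|\tilde F|^2 .\qedhere
\]
\end{proof}

\subsection{Estimates on cells}
Partition $\T$ into arcs $I$, called cells, and let $n_I$ be the number of particles in $I$. A \emph{box} is a product $\mathbf I=I_1\times\dots\times I_N$ of cells. Let $\av\cdot_{\mathbf I}$ be the contribution of $\mathbf I$ to $\av\cdot$, and let $\cA_l$ denote the average over $x_l\in I_l$.

Suppose that $\phi\ge0$ and that $\psi$ is independent of $x_l$. The primitive of $\phi-\cA_l\phi$ in $x_l$ vanishes at both ends of $I_l$, so
\begin{equation}\label{poinc}
|\av{\psi(\phi-\cA_l\phi)}_{\mathbf I}|\le\Big\langle|\psi||s_l|\int_{I_l}\phi\,dx_l\Big\rangle_{\mathbf I}.
\end{equation}
Put $\Pi_{il}=\int_{I_l}w^\eps(x_i-z)\,dz$ and $\tilde b_i=\sum_{l\ne i}\cA_lw_{il}$. Call a box \emph{$n$-regular} if all row and column sums of $\Pi$ are at most $n$ throughout the box. In that case $\|\Pi\|\le n$, by Schur's test.

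For the uniform grid with mesh $\sigma\le1/8$, define
\[
U_\sigma=\frac1{6\tau^3\sigma^2}\sum_In_I^3,\qquad Y_\sigma=\frac1{\tau^3}\sum_i\Big(\sum_j\varphi^\sigma(x_i-x_j)\Big)^2,\qquad\varphi(x)=\tfrac14(2-|x|)_+ .
\]
Then $cU_\sigma\le Y_\sigma\le CU_\sigma$. Applying \eqref{B} to $\varphi^\sigma$ in place of $w^\eps$ gives
\begin{equation}\label{UT}
\av{U_\sigma}\le C\big(1+\sT+(\tau\sigma)^{-2}\big).
\end{equation}

\begin{lemma}\label{grid}
Suppose that $n_I\le\delta\tau$ for every cell of the uniform grid, wherever $\Psi\ne0$. Then
\[
\sV\le\av{U_\sigma}+C\delta\sqrt{\sT(\sB+\av{U_\sigma})},\qquad \sB\le6\sV+\frac C{\tau\eps}\big(\av{\sqrt{U_\sigma}}+\delta\sqrt\sT\big).
\]
\end{lemma}

\begin{proof}
Let $\rho=\sigma^{-1}\sum n_I\one_I$, $v=w^\eps*\rho$, and $v_I=\sup_Iv$. For fixed $I$, the sets $I-I'$ cover $\T$ twice as $I'$ varies. Hence the relevant boxes are $2\delta\tau$-regular. Moreover $\sigma v_I\le\sum_{I'}n_{I'}\int_{I-I'}w^\eps\le2\delta\tau$. By the Young and H\"older inequalities,
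\[
|\tilde b|^2\le\sum_In_Iv_I^2\le C\tau^3U_\sigma,\qquad\int\rho v^2\le\int\rho^3=6\tau^3U_\sigma .
\]
We apply \eqref{poinc} three times to $\sum w_{ij}w_{il}$. Replacing $w_{il}$ by $\cA_lw_{il}$ costs at most $2\delta\tau\av{|b||s|}$. Replacing next $w_{ij}$ by $\cA_jw_{ij}$ costs at most $2\delta\tau\av{|\tilde b||s|}$, and leaves at most $\sum_iv(x_i)^2$. Replacing this sum by $\int\rho v^2$ costs at most $\av{\sum_i\sigma v_{I_i}^2|s_i|}\le C\delta\tau\av{(\tau^3U_\sigma)^{1/2}|s|}$. This proves the first bound.

For the second, \eqref{poinc} gives $\sum_i\av{b_i}\le\sqrt N\av{|\tilde b|+2\delta\tau|s|}$. Insert this in the first inequality of \eqref{shot}.
\end{proof}

A \emph{class} is the set of all configurations having prescribed numbers $n_I$ in the cells of some partition. It is a union of boxes. Different classes may use different partitions.

\begin{lemma}\label{classes}
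Let $\eps\ge\tau^{-5/4}$ and $1\le J\le\sqrt\tau$. The space $\T^N$ is a disjoint union of at most $\exp(CJ\log^2\tau)$ classes, all of whose cells have length at most $1/J$. There is a field $\bar F$, independent of $\Psi$, such that $\bar F_l$ depends only on the class and on the cell containing $x_l$, and
\[
\tau^{-1}\av{|\tilde F-\bar F|^2}\le CJ^{-2}(\sT+\sB).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The classes.} Let $n=\tau/J$. Given a configuration, start with $\lceil J\rceil$ equal arcs. Repeatedly bisect every cell that contains more than $n$ particles and is longer than $\eps/\tau$. There are at most $C\log\tau$ generations, each with at most $CJ$ bisections. The row sums of $\Pi$ are now at most $n+CN/\tau\le Cn$, and this bound survives refinement.

The function
\[
\psi(z)=\eps^{-1}\|w\|_\infty\sum_{|I|\le\eps}n_I\one(d(z,I)\le R\eps)
\]
depends only on the numbers found so far, and $\int\psi\le CN$. By a fixed rule, add at most $CJ$ cuts so that $\psi$ has integral at most $n$ on every new cell. Particles in old cells of length at most $\eps$ then contribute at most $n$ to each column sum. The other old cells contain at most $n$ particles each, and at most $2R+3$ of them lie within $R\eps$ of a given new cell. So the resulting boxes are $Cn$-regular.

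The procedure inspects at most $CJ\log\tau$ particle numbers, all of which are determined by the numbers in the final cells. Its outcomes are therefore disjoint classes, and there are at most $(N+1)^{CJ\log\tau}$ of them.

\textbf{Step 2: The field.} Fix a box, and omit it from the notation. Let $\bar M$ and $\bar b$ be the Lebesgue averages of $M$ and $b$ over the box. Define $\bar F$ by the formula for $\tilde F$, with $\bar M,\bar b$ in place of $M,b$. For $X,X'$ in the box,
\[
|M_{il}(X)-M_{il}(X')|\le\Pi_{li}(X)+\Pi_{il}(X')+C/J .
\]
Hence $\|M-\bar M\|\le Cn$. Since $\omega\|M\|\le1$ and $\omega\|\bar M\|\le1$,
\[
|\tilde F-\bar F|\le C\omega^2n|b|+\omega^2|\bar M^T(b-\bar b)|.
\]
Each component of $\bar M^T(b-\bar b)$ has the form $D=\sum_i\alpha_i(b_i-\bar b_i)$, with constants $|\alpha_i|\le1$. Since $J^2\le\tau$, the lemma follows by summing over boxes once we show that
\begin{equation}\label{D2}
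\av{D^2}\le CNn^2\av{|s|^2}+C\av{|b|^2}.
\end{equation}

Write $D=\sum_kg_k$, where
\[
g_k=\sum_{i\ne k}\alpha_i(w_{ik}-\cA_kw_{ik})+\alpha_k(\tilde b_k-\bar b_k).
\]
Then $\cA_kg_k=0$, and regularity gives $\int_{I_k}|g_k|\,dx_k\le Cn$. Put $\hat b_k=\cA_kb_k$ and $\beta=b+\hat b+\tilde b+\bar b$. We have $|g_k|\le\beta_k$ and $|D-\cA_kD|\le2\beta_k$. In $\av{Dg_k}$, split $D=\cA_kD+(D-\cA_kD)$, and integrate the first part by parts in $x_k$. This gives
\[
\av{D^2}\le Cn\av{(\sqrt N|D|+|\beta|)|s|}+2\av{|\beta|^2}.
\]
Finally, \eqref{poinc} and regularity give
\[
\av{\tilde b\cdot(\tilde b-b)}\le Cn\av{|\tilde b||s|},\qquad\av{\hat b\cdot(\hat b-b)}\le Cn\av{|\hat b||s|},\qquad\av{\bar b\cdot(\bar b-\tilde b)}\le Cn\av{|\bar b||s|}.
\]
Hence $\av{|\beta|^2}\le C\av{|b|^2}+Cn^2\av{|s|^2}$, and \eqref{D2} follows.
\end{proof}

\section{From the quantum model to the classical partition function: the optimal mass regime}\label{s:crit}

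We prove, under the hypotheses of Theorem~\ref{T1}, that
\begin{equation}\label{upper}
\limsup_{\tau\to\infty}\cZ_\tau/\cZ_{\tau,0}\le\mathscr Z .
\end{equation}

\subsection{Localization and free traces}\label{s:loc}
Let $\sigma=1/\lceil\tau^{0.9}\rceil$, $U=U_\sigma$, and $Y=Y_\sigma$. Let $\lambda_j=2^j\tau^{0.27}$, and let $j_*$ be the first index with $\lambda_{j_*}\ge\tau^{0.87}$. Consider the regions
\[
\cO_{\rm low}=\{Y<4\lambda_0^2\},\qquad \cO_j=\{\lambda_j^2<Y<16\lambda_j^2\}\quad(0\le j<j_*),\qquad \cO_{j_*}=\{Y>\lambda_{j_*}^2\}.
\]
Choose a subordinate quadratic partition of unity consisting of uniformly Lipschitz functions of $\log Y$. Since $|\nabla Y|^2\le C\tau^{-6}\sigma^{-6}\sum n_I^5$ and $\sum n_I^5\le(\sum n_I^3)^{5/3}$, we have
\[
\tau^{-1}|\nabla\log Y|^2\le C\tau^{0.4}Y^{-1/3}.
\]
The error in the IMS localization formula is therefore at most $\mathcal E=C\tau^{0.22}\one(Y\ge\lambda_0^2)$. By the min--max principle,
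\begin{equation}\label{IMS}
\cZ_\tau\le Z(\cO_{\rm low})+\sum_{j=0}^{j_*}Z(\cO_j),\qquad Z(\cO)=\sum_{N\le m\tau}\Tr_\cO e^{-H_N/\tau+\mathcal E}.
\end{equation}
Here $\Tr_\cO$ refers to the form restricted to symmetric functions in $H^1_0(\cO)$.

For $\nu\ge0$ put
\[
p(\nu)=-\frac1\pi\int_0^\infty\log(1-e^{-q^2/2-\nu})\,dq=\frac1{\sqrt{2\pi}}\sum_{k\ge1}k^{-3/2}e^{-k\nu}.
\]
Then $p(\nu)\le Ce^{-\nu}$ and $p(0)-p(\nu)\ge c\min(1,\sqrt\nu)$. Comparing sums with integrals gives
\begin{equation}\label{Z0}
\log\cZ_{\tau,0}=p(0)\sqrt\tau+O(\log\tau).
\end{equation}

For a real constant $g$, the form $\frac12\int_I|\psi'-g\psi|^2$ on $H^1(I)$ has eigenvalues $0$ and $\frac12(g^2+\pi^2k^2/|I|^2)$, $k\ge1$. Let $t>0$ and $\nu_I\ge0$. Summing over the occupation numbers of the excited levels, we find that for any $n_I$ bosons in $I$,
\begin{equation}\label{cell}
\Tr\exp\Big(-\frac t{2\tau}\sum_{l}(\partial_l-g)^*(\partial_l-g)-\nu_In_I\Big)\le\exp\big(|I|\sqrt{\tau/t}\;p(\nu_I)\big).
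\end{equation}
In particular, $\Tr e^{-t\sT}\le\exp(p(0)\sqrt{\tau/t})$ for every $N$.

\subsection{Concentrated configurations}
\begin{proposition}\label{conc}
If $A$ is large enough and $\eps\ge A\tau^{-5/4}$, then $\sum_jZ(\cO_j)=o(\cZ_{\tau,0})$.
\end{proposition}

\begin{proof}
We take $A\ge1$; the constants below do not depend on $A$. Let $\lambda=\lambda_j$ and $\Psi\in H^1_0(\cO_j)$. By \eqref{UT}, $\sT\ge c\lambda^2\gg\sqrt\tau$. Hence $\sB\le C\sT$, by \eqref{B}.

Put $\sD=\av{|s-\tilde F|^2}/(8\tau)$ and $\sF=\av{|F|^2}/\tau$. Proposition~\ref{GN} and Jensen's inequality give $\av{G|F|^2}/\tau\ge c\eps^2\sF^2$. Since $\sT\le2\sD+\sF$,
\begin{equation}\label{gain}
\sD+\eps^2\sF^2\ge c\min(\sT,\eps^2\sT^2)\ge cA^2\tau^{-5/2}\lambda^2\,\sT .
\end{equation}

\textbf{Step 1: The last region.} If $j=j_*$, then \eqref{square} and \eqref{gain} give
\[
\sH\ge c\tau^{-0.76}\sT-C\tau^{-1}\sT-C\sqrt\sT\ge c'\tau^{-0.76}\sT+c'\tau^{0.98}.
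\]
Thus $Z(\cO_{j_*})\le\exp(C\tau^{0.88}-c\tau^{0.98})$.

\textbf{Step 2: A lower bound in the other regions.} Let $j<j_*$. Lemma~\ref{grid} applies with $\delta=C(\lambda\sigma)^{2/3}\le C\tau^{-0.02}$, and gives
\begin{equation}\label{TH}
c\lambda^2\le\sT\le2\sH+C\lambda^2 .
\end{equation}
Let $0<\theta\le\frac18$ and $G_\theta=\min(G_0,\theta)$. The function $\sqrt{G_\theta}$ is $2$-Lipschitz for the maximum norm on $\T^N$. Applying the form inequality $\sT\ge c\lambda^2$ to $\sqrt{G_\theta}\Psi$, we get
\[
c\lambda^2\av{G_\theta}-C/\tau\le\tau^{-1}\av{G_\theta|s|^2}\le16\theta\sD+2\tau^{-1}\av{G|F|^2}.
\]
Moreover $G_0\le G_\theta/\theta$. By Young's inequality and $\sT\ge c\lambda^2$, for any fixed $\delta'>0$,
\[
\av{G_0}^{1/4}\sT^{1/2}\le\delta'\lambda^2\av{G_\theta}+C_{\delta'}\theta^{-1/3}\lambda^{-4/3}\sT .
\]
Inserting these bounds in \eqref{square} yields
\begin{equation}\label{mid}
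\sH\ge(1-\theta)\sD+c\eps^2\sF^2+c\lambda^2\av{G_\theta}-C(\tau^{-1}+\theta^{-1/3}\lambda^{-4/3})\sT .
\end{equation}

Take the classes of Lemma~\ref{classes}, and put $\bar\sD=\av{|s-\bar F|^2}/(8\tau)$. Then $\sD\ge(1-\theta)\bar\sD-C\theta^{-1}J^{-2}\sT$. Let
\[
\eta=C\big(\tau^{-1}+\theta^{-1/3}\lambda^{-4/3}+\theta^{-1}J^{-2}\big).
\]
Our choices below will satisfy $\eta\le\theta$. Using \eqref{TH} for the error terms, we obtain
\begin{equation}\label{mid2}
\sH\ge(1-4\theta)\bar\sD+c\lambda^2\av{G_\theta}-C\eta\lambda^2 .
\end{equation}

\textbf{Step 3: Neumann bracketing.} Fix a class. Let $X^0$ be a configuration with each particle at the midpoint $z_I$ of its cell, and let $z$ minimize $\sum_id(x_i^0,z)^2$. The triangle inequality gives $d(x_l^0,z)^2\le\frac4N\sum_id(x_i^0,x_l^0)^2$ for each $l$. Since the cells have length at most $1/J$, on the whole class we have
\[
G_\theta\ge c\min\Big(\theta,\ \tau^{-1}\sum_In_I\,d(z_I,z)^4\Big)-CJ^{-2}.
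\]
Insert this in \eqref{mid2}, and drop continuity across the faces of the boxes. The resulting form is a direct sum over classes. On each class it separates into the cell forms of \eqref{cell}. Let $0<t\le1$ and $\ell=\sqrt{\tau/(t(1-4\theta))}$. By min--max,
\begin{equation}\label{trace}
\Tr_{\cO_j}e^{-t\sH}\le e^{CJ\log^2\tau+Ct\eta\lambda^2}\Big[e^{\ell p(0)-ct\theta\lambda^2}+\max_{\rm classes}\exp\Big(\ell\sum_I|I|\,p\Big(\frac{ct\lambda^2}\tau d(z_I,z)^4\Big)\Big)\Big].
\end{equation}

\textbf{Step 4: The case $\lambda\le\tau^{0.6}$.} Let $\Lambda=\min(\lambda,\sqrt\tau)$. Choose
\[
t=1,\qquad J=\Lambda\tau^{-0.005},\qquad\theta=\theta_0\Lambda/\sqrt\tau,
\]
with $\theta_0$ a small constant. Because $\lambda\ge\tau^{0.27}$, we have $\eta=o(\theta)$, $\eta\lambda^2=o(\Lambda)$, and $\theta\lambda^2\gg\Lambda$. Also $\ell\le\sqrt\tau+C\theta_0\Lambda$. The cells with $d(z_I,z)\ge\frac14$ have total length at least $\frac13$. On them the value of $p$ in \eqref{trace} is at most $p(0)-c\Lambda/\sqrt\tau$. Hence, for $\theta_0$ small,
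\[
\Tr_{\cO_j}e^{-\sH}\le\exp(p(0)\sqrt\tau-c\Lambda).
\]

\textbf{Step 5: The case $\lambda>\tau^{0.6}$.} Choose $t=\tau^{-0.02}$, $J=\tau^{0.495}$, and $\theta=\frac18$. Then $\ell\le C\tau^{0.51}\ll t\lambda^2$. The sum over cells in \eqref{trace} is at most $C(\tau/(t\lambda^2))^{1/4}+C/J\le C\tau^{-0.045}$. Therefore
\[
\Tr_{\cO_j}e^{-t\sH}\le\exp(\tau^{0.496}+C\lambda^2/\tau+C\lambda^{2/3}).
\]
On the other hand, \eqref{gain}, \eqref{TH}, and \eqref{mid} give
\[
\sH\ge cA^2\tau^{-5/2}\lambda^4-C\lambda^2/\tau-C\lambda^{2/3}.
\]
Use this lower bound for the remaining part $(1-t)\sH$, and put $y=\lambda\tau^{-3/4}$. Then
\[
\log\Tr_{\cO_j}e^{-\sH}\le\tau^{0.496}+\sqrt\tau\,\big(Cy^2+Cy^{2/3}-cA^2y^4\big)\le\tfrac12p(0)\sqrt\tau,
\]
provided that $A$ is large.

By \eqref{Z0}, in every case we have gained a factor $\exp(-c\tau^{0.27})$ over $\cZ_{\tau,0}$. This absorbs $e^{\mathcal E}$ and the sums over $N$ and $j$.
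\end{proof}

\subsection{Unconcentrated configurations}\label{s:low}
We recall the Glauber--Sudarshan representation of a free Gibbs state. Let $h'$ be a Fourier multiplier comparable to $h$. Let $u_\tau$ be the centered Gaussian field with covariance $C_\tau=[\tau(e^{h'/\tau}-1)]^{-1}$. Given $u_\tau$, let $n$ be Poisson with mean $\tau\|u_\tau\|_2^2$. Then
\begin{equation}\label{GS}
\frac{e^{-d\Gamma(h')/\tau}}{\Tr e^{-d\Gamma(h')/\tau}}=\E\,|\hat u_\tau^{\otimes n}\rangle\langle\hat u_\tau^{\otimes n}|,\qquad\hat u_\tau=u_\tau/\|u_\tau\|_2 .
\end{equation}
In particular, given $u_\tau$, the particle positions form a Poisson process with intensity $\tau|u_\tau|^2$.

In this subsection $h'$ equals $h$ on momenta of size at most $\tau$, and $h/2$ on larger momenta. This modification is needed only in Section~\ref{s:sub}. Both for this $h'$ and for $h'=h$,
\[
0\le h^{-1}-C_\tau\le\min(h^{-1},\tau^{-1}).
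\]
So we can realize $\mu_0$ as the law of $u_\tau+v_\tau$, where $v_\tau$ is an independent Gaussian field with covariance at most $\tau^{-1}$ and $\E\|v_\tau\|_6^2\le C\tau^{-1/2}$.

\begin{lemma}\label{semi}
Let $\tau\le\tau'\le\tau(1+C\tau^{-0.51})$. Let $\alpha_\tau\to1$, with $1\le\alpha_\tau\le(m_c/m)^2$. Then
\[
\limsup_{\tau\to\infty}\frac1{\cZ_{\tau,0}}\Tr\Big[e^{-d\Gamma(h')/\tau'}e^{\alpha_\tau U+C\tau^{-0.05}\sqrt U}\,\one(U\le C\lambda_0^2,\ N\le m\tau)\Big]\le\mathscr Z .
\]
\end{lemma}

\begin{proof}
Since $\tau\partial_\tau\log\cZ_{\tau,0}=O(\sqrt\tau)$, we have $\Tr e^{-d\Gamma(h')/\tau'}/\cZ_{\tau,0}\to1$. Replacing $\tau$ by $\tau'$ in the normalization of $U$ changes $U$ by $O(\tau^{-0.24}\sqrt U)$. So we may assume $\tau'=\tau$. Put $\delta=\tau^{-0.04}$. By \eqref{GS} we must estimate $\E\Theta$, where
\[
\Theta=e^{\alpha_\tau U+\delta\sqrt U}\one(U\le C\lambda_0^2,\ N\le m\tau)\le e^{C\lambda_0^2}.
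\]

\textbf{Step 1: Discarding large fields.} The event $\{\|u_\tau\|_2^2>2m_c,\ N\le m\tau\}$ has probability at most $e^{-c\tau}$, so it is negligible.

Suppose that $\|u_\tau\|_2^2\le2m_c$ and $\|u_\tau\|_\infty^2>L\lambda_0$. The modes with $|k|\le cL\lambda_0$ contribute at most $\frac12\sqrt{L\lambda_0}$ to the supremum. The remaining field has pointwise variance at most $C/(L\lambda_0)$, and its expected supremum is bounded. By Gaussian concentration, the event has probability at most $e^{-cL^2\lambda_0^2}$. For a large fixed $L$ it is negligible too.

We may thus assume $\|u_\tau\|_2^2\le2m_c$ and $\|u_\tau\|_\infty^2\le C\lambda_0$. Then $\cW=\cW(u_\tau)\le C\lambda_0^2$.

\textbf{Step 2: The Poisson average.} Put $\Delta=(\|u_\tau\|_2^2-m)_+$. We claim that
\begin{equation}\label{pois}
\E[\Theta\mid u_\tau]\le\exp\big(\alpha_\tau\cW+C\delta\sqrt{1+\cW}-c\tau\Delta^2\big).
\end{equation}
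Let $a_I$ be the mean of $|u_\tau|^2$ on $I$. Put $y_I=n_I/(\tau\sigma)$ and $\xi_I=y_I-a_I$. Then $U=\frac\sigma6\sum y_I^3$, and $y_I\le C\tau^{0.48}$ when $\Theta\ne0$. With $\alpha=\alpha_\tau+\delta/\sqrt{1+\cW}\le2$, we have $\alpha_\tau U+\delta\sqrt U\le\alpha U+\delta\sqrt{1+\cW}$.

Let $\zeta=c_1\tau\Delta$, with $c_1$ small, and bound the cutoff on $N$ by $e^{-\zeta(N/\tau-m)}$. Expand $y_I^3$ around $a_I$ and use $\frac\sigma6\sum a_I^3\le\cW$. This gives
\[
\log\Theta\le\alpha\cW+\delta\sqrt{1+\cW}-\zeta\Delta+\sigma\sum_I(\tfrac\alpha2a_I^2-\zeta)\xi_I+\sum_Ir_I,\qquad r_I=\sigma\xi_I^2\max(a_I,y_I).
\]
We separate the two sums by the Cauchy--Schwarz inequality. The first is linear in independent Poisson variables. The logarithmic exponential moment of twice this sum is at most
\[
\frac C\tau\Big(\sigma\sum a_I^5+\zeta^2\Big)\le\frac C\tau(\lambda_0^2\cW+\zeta^2)\le\delta\sqrt\cW+\tfrac12\zeta\Delta .
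\]

For the second sum, put $q_I=\tau\sigma\xi_I^2/(2\max(a_I,y_I))$. The Chernoff bound for Poisson variables gives $\mathbb P(q_I>x\mid u_\tau)\le2e^{-x}$. We have $r_I=2q_I\max(a_I,y_I)^2/\tau$. Thus $2r_I\le q_I/2$ when $y_I\le C\tau^{0.48}$. Also $\max(a_I,y_I)\le2a_I+4q_I/(\tau\sigma)$. Hence
\[
\E\big[e^{2r_I}\one(y_I\le C\tau^{0.48})\mid u_\tau\big]\le1+\E[2r_Ie^{q_I/2}\mid u_\tau]\le1+C(a_I^2\tau^{-1}+\tau^{-3}\sigma^{-2}).
\]
The product over $I$ is at most $\exp(C\tau^{-0.1}\sqrt{1+\cW})$, because $\sigma\sum a_I^2\le C\sqrt\cW$. This proves \eqref{pois}.

\textbf{Step 3: Uniform integrability.} Given $u_\tau$, the symmetric event
\[
\|v_\tau\|_2^2+|(u_\tau,v_\tau)|\le C\tau^{-1/2}
\]
has probability at least $\frac12$. By convexity, $\cW(u_\tau\pm v_\tau)\ge\cW(u_\tau)$ for at least one sign. Hence, for integers $i\ge0$ and $t\ge1$ with $i\le C\sqrt\tau$, Lemma~\ref{tail} gives
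\begin{align*}
\mathbb P\big(\cW\ge t,\ \Delta<(i+1)\tau^{-1/2}\big)&\le4\mu_0\big(\cW\ge t,\ \|u\|_2^2\le m+(i+C)\tau^{-1/2}\big)\\
&\le C\exp\big(-\alpha_\tau t+C(i+1)\tau^{-1/2}t-c\sqrt t\big).
\end{align*}
Multiply by the bound \eqref{pois} on the set where $t\le\cW<t+1$ and $i\le\sqrt\tau\Delta<i+1$. Summing over $i$, we get at most $C\exp(Ct^2/\tau+C\delta\sqrt t-c\sqrt t)$. Since $t\le C\lambda_0^2$, we have $t^2/\tau=o(\sqrt t)$. So the set $\{\cW\ge t_0\}$ contributes at most $C\sum_{t\ge t_0}e^{-c\sqrt t}$ to $\E\Theta$.

On $\{\cW<t_0\}$ the right side of \eqref{pois} is bounded, and $v_\tau\to0$ in $L^6$ in probability. This set therefore contributes at most $\mathscr Z+o(1)$. Let $t_0\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $\Psi\in H^1_0(\cO_{\rm low})$. Lemma~\ref{grid} applies with $\delta=C\tau^{-0.42}$. Since $(\tau\eps)^{-1}\le\tau^{1/4}$, it gives
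\[
\sV\le\av U+\tau^{-0.51}\sT+C\tau^{-0.33}(\sB+\av U),\qquad\sB\le6\sV+C\tau^{0.25}\av{\sqrt U}+C\tau^{-0.17}\sqrt\sT .
\]
On $\cO_{\rm low}$ we have $U\le C\tau^{0.27}\sqrt U$ and $\mathcal E\le C\tau^{-0.05}\sqrt U$. Therefore
\begin{equation}\label{Vlow}
\sV+\av{\mathcal E}\le\av{U+C\tau^{-0.05}\sqrt U}+C\tau^{-0.51}\sT+o(1).
\end{equation}
Extend the potential on the right by a large negative constant outside $\cO_{\rm low}$. Apply min--max and the Golden--Thompson inequality $\Tr e^{X+X'}\le\Tr(e^Xe^{X'})$, and let the constant tend to $-\infty$. This bounds $Z(\cO_{\rm low})$ by $1+o(1)$ times the trace in Lemma~\ref{semi}, with $\alpha_\tau=1$. Together with \eqref{IMS} and Proposition~\ref{conc}, this proves \eqref{upper}.
\end{proof}

\section{From the quantum model to the classical partition function: the mass-subcritical regime}\label{s:sub}

We now prove \eqref{upper} under the hypotheses of Theorem~\ref{T2}. Put $\vartheta=\tau^{-2}\log(1/\eps)=o(1)$ and $\sigma_0=1/(20R)$. Let $\sT'$ be the part of $\sT$ carried by one-particle momenta larger than $\tau$.

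\begin{lemma}\label{short}
Consider a uniform grid with mesh $\sigma\in[\eps,\sigma_0]$, and let $\delta\ge\tau^{-1/2}$. Suppose that $n_I\le\delta\tau$ for all cells, wherever $\Psi\ne0$. Then, with $\sE=\delta\sqrt\sT+\sqrt{\vartheta\sT'}$,
\[
\sV^\eps\le\sV^\sigma+C\sE\big(\sE+\av{U_\sigma}^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $n_l(t)$ be the number of other particles within distance $t$ of $x_l$. Let $d_{l,p}$ be the distance from $x_l$ to its $p$-th nearest neighbor. Put $\ell=2R\sigma$ and
\[
\sS=\tau^{-3}\sup_{\eps\le t\le2\ell}t^{-2}\sum_l\av{n_l(t)(n_l(t)-1)}<\infty .
\]
We use the distributional identity $r\partial_r[w^r(y)w^r(z)]=-\operatorname{div}[(y,z)w^r(y)w^r(z)]$. Integrating by parts gives, for $\eps\le r\le\sigma$,
\begin{equation}\label{flow}
|\sV^r-\sV^\sigma|\le\frac C{\tau^3}\sum_l\Big\langle|s_l|\int_\eps^\ell\frac{n_l(t)(n_l(t)-1)}{t^2}\,dt\Big\rangle\le\frac C{\tau^3}\sum_l\sum_{p\ge2}\Big\langle|s_l|\frac{p\,\one(d_{l,p}\le\ell)}{\max(d_{l,p},\eps)}\Big\rangle .
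\end{equation}

\textbf{Step 1: The term $p=2$.} For $\eps\le t_0\le\ell$,
\[
\sum_l\Big\langle\frac{\one(d_{l,2}\le\ell)}{\max(d_{l,2},t_0)^2}\Big\rangle\le C\int_{t_0}^{2\ell}\sum_l\av{\one(n_l(t)\ge2)}\frac{dt}{t^3}\le C\tau^3\sS\log(1/t_0).
\]
So the part with $d_{l,2}\ge\tau^{-4}$ contributes at most $C\tau^{-1}\sqrt{\sS\,\sT\log\tau}$ to \eqref{flow}. In the other part, with the remaining variables fixed, $x_l$ lies in a set of measure at most $2N\tau^{-4}$. A function with momenta at most $\tau$ satisfies $\|g\|_\infty^2\le C\tau\|g\|_2^2$. Hence
\[
\tau^{-1}\sum_l\av{s_l^2\,\one(d_{l,2}<\tau^{-4})}\le C(\sT'+\tau^{-2}\sT).
\]
Altogether, the term $p=2$ contributes at most $C\sE\sqrt\sS$.

\textbf{Step 2: The terms $p\ge3$.} Label the particles cyclically. Let $D_j$ be the length of the arc from $x_j$ to $x_{j+3}$, and put $q_j=D_j^{-1}\one(D_j<4\ell)$. If $d_{l,p}\le\ell$, then $p+1$ consecutive particles lie in an arc of length $2d_{l,p}$. Comparing harmonic and arithmetic means gives
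\[
\frac p{d_{l,p}}\le\frac Cp\sum_{|j-l|\le p}q_j .
\]
Only $p\le C\delta\tau$ can occur. By Young's inequality, these terms contribute at most $C\delta\tau^{-2}\av{|q||s|}$.

To estimate $q$, let $\phi_j$ be the piecewise affine function on $\T$ that rises from $0$ at $x_j$ to $1$ at $x_{j+3}$, returns to $0$ at $x_{j+3}+\sigma$, and vanishes elsewhere. Define
\[
\Phi_l=\sum_j\psi(D_j)\phi_j(x_l),\qquad\psi(D)=\big(D^{-1}-(4\ell)^{-1}\big)_+ .
\]
This field is locally Lipschitz away from four-particle collisions. These have codimension three, so Hardy's inequality justifies integration by parts and shows that $\av{|q|^2}<\infty$. Let $\nu_j$ be the number of particles in $(x_{j+3},x_{j+3}+\sigma)$. Then
\[
\operatorname{div}\Phi=\sum_j\Big(\frac{2\psi(D_j)}{D_j}+\psi'(D_j)-\frac{\nu_j\psi(D_j)}\sigma\Big)\ge|q|^2-\frac C\sigma\sum_jq_j(1+\nu_j).
\]
We have $\sigma^{-2}\sum(1+\nu_j)^2\le C\tau^3U_\sigma$, and Schur's test gives $|\Phi|\le C\delta\tau|q|$. Since $\av{\operatorname{div}\Phi}=-\av{\Phi\cdot s}$, it follows that $\av{|q|^2}\le C\tau^3(\av{U_\sigma}+\delta^2\sT)$.

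\textbf{Step 3: Closing the estimate.} We have shown that
\[
|\sV^r-\sV^\sigma|\le C\sE\big(\sE+\av{U_\sigma}^{1/2}+\sqrt\sS\big).
\]
The same bound holds for the kernel $\frac12\one_{[-1,1]}$ in place of $w$. Its interaction at range $t$ is $\frac1{24}$ of the quantity under the supremum in $\sS$. For $\sigma\le t\le2\ell$, that quantity is at most $C\av{U_\sigma}$. Hence $\sS\le C(\av{U_\sigma}+\sE^2)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{stab}
Under the hypotheses of Theorem~\ref{T2}, $\sH\ge c\sT-C$ for all $N\le m\tau$.
\end{proposition}

\begin{proof}
Here $G\ge1-m/m_c>0$. So Proposition~\ref{GN}, applied at any range $r\le\sigma_0$, gives
\begin{equation}\label{soft}
\sT-\sV^r\ge c_0\sT-C\big(1+(\tau r)^{-2}\big)
\end{equation}
for some $c_0>0$. Fix a small $\delta>0$. Let $\varrho$ be the least length of a closed arc containing more than $\delta\tau$ particles, or $1$ if there is none. Truncate $\varrho$ to the interval $[\eps,\sigma_0]$. This is a $2$-Lipschitz function of the configuration. Use the IMS formula to localize to the regions $\sigma<\varrho<4\sigma$, with $\sigma$ dyadic. The error in such a region is at most $C\tau^{-1}\sigma^{-2}$.

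Consider a normalized function supported in one region. Either $4\sigma>\sigma_0$, or some arc of length $4\sigma$ contains more than $\delta\tau$ particles, so that $U_\sigma\ge c\delta^3\sigma^{-2}$. In both cases \eqref{UT} gives, for large $\tau$,
\[
\sigma^{-2}\le C_\delta(1+\sT),\qquad\av{U_\sigma}\le C(1+\sT),
\]
with $C$ independent of $\delta$. Thus the localization error and $(\tau\sigma)^{-2}$ are $o(1)(1+\sT)$.

If $\sigma<\eps$, apply \eqref{soft} with $r=\eps$. If $\sigma\ge\eps$, Lemma~\ref{short} gives $\sV^\eps\le\sV^\sigma+C(\delta+\sqrt\vartheta)(1+\sT)$, and we apply \eqref{soft} with $r=\sigma$. For small $\delta$, the energy in each region, including the localization error, is at least $\frac12c_0\sT-C$. The localized kinetic energies sum to at least the original one, which proves the claim.
\end{proof}

\begin{proof}[Proof of \eqref{upper} for Theorem~\ref{T2}]
Return to the notation of Section~\ref{s:loc}. By Section~\ref{s:crit} we may assume $\eps\le\sigma$. On each $\cO_j$ we have $\sT\ge c\tau^{0.54}$. Proposition~\ref{stab} then gives $Z(\cO_j)\le\exp(C\sqrt\tau-c\tau^{0.54})$.

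On $\cO_{\rm low}$, Lemma~\ref{short} with $\delta=C\tau^{-0.42}$ gives
\[
\sV^\eps\le\sV^\sigma+C\tau^{-0.51}\sT+o(1)(\av U+\sT').
\]
Bound $\sV^\sigma$ by \eqref{Vlow}. The term $o(1)\sT'$ is absorbed by replacing $h$ with $h'$. We conclude as before from Golden--Thompson and Lemma~\ref{semi}, now with $\alpha_\tau=1+o(1)$. This is allowed because $m<m_c$.
\end{proof}

\section{Conclusion of the main results}\label{s:end}

\subsection{Convergence of the partition function and of the density matrices}\label{s:conv}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Use \eqref{GS} with $h'=h$. Couple the fields so that $u_\tau\to u$ in $L^6$ in probability, where $u$ has law $\mu_0$. Then $n/\tau\to\|u\|_2^2$ in probability. Fix $m'<m$ and $L>0$, and set
\[
\phi=e^{\min(\cW(u_\tau),L)}\one(n\le m'\tau),\qquad z_\tau=\E\phi,\qquad\Gamma'=z_\tau^{-1}\E\big[\phi\,|\hat u_\tau^{\otimes n}\rangle\langle\hat u_\tau^{\otimes n}|\big].
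\]
The law of $\|u\|_2^2$ has no atoms. Hence $z_\tau\to z=\int e^{\min(\cW,L)}\one(\|u\|_2^2\le m')\,d\mu_0$.

Let $\mathcal H$ denote relative entropy. It decreases under the map from laws of $(u_\tau,n)$ to quantum states, so
\[
\mathcal H(\Gamma',\Gamma_{\tau,0})\le z_\tau^{-1}\E\big[\phi\min(\cW(u_\tau),L)\big]-\log z_\tau .
\]
The interaction energy of $\Gamma'$ is
\[
\Tr(\sV\Gamma')=z_\tau^{-1}\E\Big[\phi\,\frac{n(n-1)(n-2)}{6\tau^3\|u_\tau\|_2^6}\int(w^\eps*|u_\tau|^2)^2|u_\tau|^2\Big].
\]
The factor multiplying $\phi$ is nonnegative and converges to $\cW(u)$ in probability. By Fatou's lemma, $\mathcal H(\Gamma',\Gamma_{\tau,0})-\Tr(\sV\Gamma')\le-\log z+o(1)$. Also $\log f_\tau\to0$ uniformly on $[0,m']$. Pinsker's inequality now gives
\[
\tfrac12\big(\Tr|\Gamma'-\Gamma_\tau|\big)^2\le\mathcal H(\Gamma',\Gamma_\tau)\le\log(\cZ_\tau/\cZ_{\tau,0})-\log z+o(1).
\]
As $L\to\infty$ and $m'\uparrow m$, we have $z\uparrow\mathscr Z$. Together with \eqref{upper}, this proves $\cZ_\tau/\cZ_{\tau,0}\to\mathscr Z$.

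Both states are supported on $N\le m\tau$. Therefore
\[
\limsup_{\tau\to\infty}\frac{k!}{\tau^k}\Tr\big|\Gamma_\tau^{(k)}-\Gamma'^{(k)}\big|\le m^k\sqrt{2\log(\mathscr Z/z)} .
\]
By dominated convergence, in trace norm,
\[
\frac{k!}{\tau^k}\Gamma'^{(k)}\to z^{-1}\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,e^{\min(\cW,L)}\one(\|u\|_2^2\le m')\,d\mu_0 .
\]
Letting $L\to\infty$ and $m'\uparrow m$ completes the proof of \eqref{conv}.
\end{proof}

\subsection{Blow-up of the relative partition function}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
We show that if $m_c\tau-\frac14\le N\le m_c\tau$ and $\eps\le\tau^{-5/4}$, then
\begin{equation}\label{neg}
\inf\operatorname{spec}\sH\le-c(\tau\eps)^{-2}.
\end{equation}
Given this, \eqref{Z0} yields $\log(\cZ_\tau/\cZ_{\tau,0})\ge(ca^{-2}-C)\sqrt\tau$, which proves the claim for small $a$.

\textbf{Step 1: A trial state on the line.} Put $a_j=\sin(\pi j/N)$. For $\xi>0$, let $P_\xi$ be the law of $N$ ordered points, modulo translation, whose gaps $r_1,\dots,r_{N-1}$ are independent and exponential with rates $\rho_j=\xi a_j$. Let $\xi/(N\lambda)$ have the Gamma law with shape $5$ and scale $1$, and put $P=\E P_\xi$. We use the symmetric wave function whose square has gap density $P$.

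For this function, $s_l=(a_l-a_{l-1})\E[\xi\mid r]$. Given the gaps, $\xi$ has a Gamma law with shape $N+4$. Hence $\E[\xi\mid r]^2=\frac{N+4}{N+5}\E[\xi^2\mid r]$. Since $\sum_{l=1}^N(a_l-a_{l-1})^2=2N\sin^2\frac\pi{2N}$,
\begin{equation}\label{kin}
8\tau\sT\le\frac{\pi^2}{2N}\Big(1-\frac1{N+5}\Big)\E\xi^2 .
\end{equation}
The factor $1-\frac1{N+5}$ is the gain from fluctuations of the width of the cluster.

\textbf{Step 2: The interaction.} Under $P_\xi$, the points to the right of a given one are the jump times of a pure birth process. Its generator is $\mathcal L\phi(j)=\rho_j(\phi(j+1)-\phi(j))$, and $N$ is absorbing. Let $S\phi(j)=\phi(j+1)$. The density of ordered triples with successive distances $y,z\ge0$ is
\[
\mathcal J(y,z)=\sum_{i=1}^N\big[e^{y\mathcal L}(\rho\,Se^{z\mathcal L}\rho)\big](i).
\]
Expand by Taylor's formula, first in $z$ and then in $y$. The semigroup is a contraction on $\ell^\infty$, and each application of $\mathcal L$ to the trigonometric polynomials that arise costs $O(\xi/N)$. Thus
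\[
\mathcal J(y,z)=\sum_{i=1}^N\big[\rho S\rho+y\mathcal L(\rho S\rho)+z\rho S\mathcal L\rho\big](i)+O\big((y+z)^2\xi^4/N\big).
\]
The first sum equals $\frac N2\xi^2\cos\frac\pi N$. The other two sums are $O(\xi^3/N)$, because $\sum_{i=1}^N\sin^2\frac{\pi i}N\cos\frac{\pi i}N=0$. On the support of the interaction, $y+z\le2R\eps$. Integrating against $w^\eps\otimes w^\eps$ gives
\begin{equation}\label{pot}
8\tau\sV\ge\frac{\omega^2N}2\,\E\big[\xi^2\big(1-CN^{-2}-C\eps^2\xi^2N^{-2}\big)\big].
\end{equation}
Our choice of $N$ ensures $\omega^2N^2\ge\pi^2(1-\frac1{2N})$. So \eqref{kin} and \eqref{pot} give
\[
\tau\sH\le-c\lambda^2+CN\eps^2\lambda^4 .
\]
Take $\lambda^2=c_1/(N\eps^2)$ with $c_1$ small. Then $\tau\sH\le-c\lambda^2$ and $\lambda\ge c\tau^{3/4}$.

\textbf{Step 3: Transfer to the circle.} The total width $D=\sum r_j$ has $L^4(P)$ norm at most $C\lambda^{-1}\log N$, by Minkowski's inequality. Hence $P(D>\frac18)\le C\tau^{-3}\log^4\tau$. Multiply the wave function by a Lipschitz function of $D$, with values in $[0,1]$, that equals $1$ for $D\le\frac18$ and $0$ for $D\ge\frac14$. Place the cluster uniformly on $\T$. The resulting function has norm at most one. Its form $\tau\sH$ exceeds the previous value by at most
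\[
CN^{-1}\lambda^2+C(N^2+\tau\eps^{-2})P(D>\tfrac18)=o(\lambda^2).
\]
This proves \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Take $N=3$, and let $r=\max_{i,j}d(x_i,x_j)$. The function $\Psi=\log_+\big(\sqrt\eps/\max(r,2R\eps)\big)$ satisfies $\|\Psi\|^2\le C\eps$ and $\|\nabla\Psi\|^2\le C\log(1/\eps)$. On the support of the interaction it equals $\frac12\log(1/\eps)-O(1)$. Hence
\[
(\Psi,H_3\Psi)\le C\log(1/\eps)-c\tau^{-2}\log^2(1/\eps)\le-1
\]
if $A'$ is large. Therefore $\cZ_\tau\ge f_\tau(3/\tau)\exp(c/(\tau\eps))$, and we conclude by \eqref{Z0}.
\end{proof}

\appendix
\section{A classical tail bound, locally uniform in the mass}\label{s:app}

For fixed $m$, a sharper version of the following bound is \cite[Theorem 1.9]{ZZZ26}. Our proof is different. It rests on the standard time change of Bessel processes and the Riccati method for their quadratic functionals; see \cite[Chapter XI]{RY99}. It also recovers the normalizability of $\mu$ proved in \cite{OST22}.

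\begin{lemma}\label{tail}
Uniformly for $m$ in a compact subset of $(0,\infty)$ and for $t\ge1$,
\[
\mu_0\big(\|u\|_2^2\le m,\ \cW(u)\ge t\big)\le C\exp\big(-(m_c/m)^2t-c\sqrt t\big).
\]
\end{lemma}

\begin{proof}
Write $\rho=|u|^2$ and $n(I)=\int_I\rho$.

\textbf{Step 1: A local martingale.} Let $u$ be a planar Brownian motion, so that $d\rho=2\sqrt\rho\,dB+2\,dx$. For $\omega>0$ and $0<\theta_0<\pi$, put $\theta(x)=\theta_0+\omega n([0,x])$. By It\^o's formula,
\[
\frac1{\sin\theta(x)}\exp\Big(\frac{\omega^2}8\int_0^x\rho^3+\frac\omega8\rho(x)^2\cot\theta(x)\Big)
\]
is a positive local martingale until $\theta$ reaches $\pi$. Take $\theta_0=\delta\le\pi/2$, and then $\theta_0=\pi/4$. On any interval $I=[0,x]$ we obtain
\begin{align}
\E\Big[e^{\frac{\omega^2}8\int_I\rho^3}\one\big(\omega n(I)\le\pi-2\delta,\ \rho\le r\text{ on }\partial I\big)\Big]&\le C\delta^{-1}e^{\omega r^2/(4\delta)},\label{R1}\\
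\E\Big[e^{\frac{\omega^2}8\int_I\rho^3}\one\big(\omega n(I)\le\pi/4\big)\Big]&\le\sqrt2\,e^{\omega\rho(0)^2/8}.\label{R2}
\end{align}

\textbf{Step 2: Choice of an arc.} Divide $\T$ into $100$ equal arcs, and fix a small $r_0>0$. If one arc has mass at most $r_0/1000$, then $\rho\le r_0$ on a fixed fraction of its first third and of its last third. Otherwise, choose three consecutive arcs of total mass at most $3m/100$. Then $\rho\le6m$ on half of each outer arc, and the middle arc has mass at least $r_0/1000$.

By Fubini's theorem applied to the two endpoints, it suffices to fix an arc $I$ with $\frac1{300}\le|I|\le\frac3{100}$. We must bound the probability of our event intersected with $\{n(I)\le3m/100\}$ and one of the following conditions:
\begin{enumerate}
\item[(i)] $\rho\le r=6m$ on $\partial I$, and $n(I)\ge\nu=r_0/1000$;
\item[(ii)] $\rho\le r=r_0$ on $\partial I$, and $n(I)\ge\nu=t^{-1/2}$;
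\item[(iii)] $\rho\le r=r_0$ on $\partial I$, and $n(I)<t^{-1/2}$.
\end{enumerate}

\textbf{Step 3: The estimates.} The measure $\mu_0$ is bounded by a constant times the Brownian loop measure with Lebesgue-distributed base point. Under the latter, the path on $\T\setminus I$ is dominated by a constant times Brownian motion with Lebesgue-distributed starting point. Given that path, the path on $I$ is a Brownian bridge. In our three cases its endpoints are bounded.

Each half of this bridge has bounded density with respect to Brownian motion started at the adjacent endpoint. For $\omega\le2\pi/m$, apply Cauchy--Schwarz and \eqref{R2}, with $2\omega$ in place of $\omega$:
\[
\E_{\rm bridge}\Big[e^{\frac{\omega^2}4\int_I\rho^3}\one\big(n(I)\le3m/100\big)\Big]\le C .
\]
The centered bridge satisfies $\E e^{-\kappa^2n(I)/2}=\kappa|I|/\sinh(\kappa|I|)$. With Anderson's inequality, this gives $\mathbb P_{\rm bridge}(n(I)<t^{-1/2})\le Ce^{-2c_1\sqrt t}$, where $c_1>0$ is absolute.

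Suppose that $\omega\le2\pi/m$ and that $\omega n(\T\setminus I)\le\pi-2\delta$ on the event. Use Markov's inequality, \eqref{R1} on $\T\setminus I$, and Cauchy--Schwarz on $I$. The probability is then at most
\[
C\delta^{-1}\exp\Big(-\frac34\omega^2t+\frac{\omega r^2}{4\delta}\Big),
\]
with an additional factor $e^{-c_1\sqrt t}$ in case (iii). Note that $\frac34(\pi/m)^2=(m_c/m)^2$.

In cases (i) and (ii) we may assume $\nu\le m$. Take $\omega=\pi/(m-\nu/2)$ and $\delta=\omega\nu/4$. The exponent is at most $-(m_c/m)^2t-c\nu t+r^2/\nu$. In case (iii), take $\omega=\pi/(m+r_0t^{-1/2})$ and $\delta=\omega r_0t^{-1/2}/2$. The total exponent is at most $-(m_c/m)^2t+(Cr_0-c_1)\sqrt t$. For $r_0$ small, all three bounds have the required form.
\end{proof}

\end{document}
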